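\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,stmaryrd,xspace}
\usepackage[colorlinks]{hyperref}

\newcommand{\foq}{\textsc{foq}\xspace}
\newcommand{\pfoq}{\textsc{pfoq}\xspace}
\newcommand{\fbqp}{\textsc{fbqp}\xspace}
\newcommand{\bqp}{\textsc{bqp}\xspace}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\code}[1]{\widetilde{#1}}
\newcommand{\kw}[1]{\mathbf{#1}}
\newcommand{\ST}{\mathrm{S}}
\newcommand{\PR}{\mathrm{P}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\ia}{\mathrm{i}}
\newcommand{\bb}{\mathrm{b}}
\newcommand{\sa}{\mathrm{s}}
\newcommand{\xa}{\mathrm{x}}
\newcommand{\pp}{\bar{\mathrm{p}}}
\newcommand{\qq}{\bar{\mathrm{q}}}
\newcommand{\proc}{\mathrm{proc}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\asg}{\mathrel{{*}{=}}}
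\newcommand{\skp}{\kw{skip};}
\newcommand{\call}{\kw{call}\ }
\newcommand{\decl}{\kw{decl}\ }
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\fold}{\mathrm{fold}}
\newcommand{\unfold}{\mathrm{unfold}}
\newcommand{\exec}{\mathrm{exec}}

\begin{document}
\title{A short proof that PFOQ characterizes quantum polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Hainry, P\'echoux, and Silva showed that \pfoq, a first-order language with recursion and quantum control, is sound and complete for \fbqp. We give a short and direct proof of their theorem. For soundness, we factor a program into polynomially many operators, each of which applies a single one-qubit gate chosen by reading other qubits. For completeness, we write a program that computes the description of a circuit and then runs it. The factorization also gives an exact compilation to circuits of polynomial size.
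\end{abstract}

\section{Introduction}

\paragraph{Motivations.}
A programming language characterizes a complexity class when its programs compute exactly the functions of that class. For quantum polynomial time, Hainry, P\'echoux, and Silva~\cite{HPS23} obtained such a language, \pfoq, from two restrictions on recursion: a recursive call must drop a qubit, and two recursive calls may not run in sequence. Their main theorem says that \pfoq is sound and complete for the class \fbqp.

Each direction has its obstacle. Both branches of a quantum case may recurse, so an unfolded program can have exponential size. In~\cite{HPS23}, this is overcome by building a quantum Turing machine for each program, and a second time by a compiler that merges calls under an orthogonality invariant. In the other direction, one finite program has to reproduce an arbitrary polynomial time computation without allocating qubits. The authors translate Yamakami's function algebra into \pfoq, and the completeness of this algebra rests in turn on a long simulation of quantum Turing machines~\cite{Yamakami20}.

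\paragraph{Contribution.}
We prove both directions without any of these constructions.
\begin{itemize}
\item We number the gates on every branch of a program by a common clock. The gates numbered $t$ form the $t$-th \emph{slice}, and the program is the product of polynomially many slices (Lemma~\ref{lem:factor}). On a basis state, a slice applies one gate, which can be found without reading its target (Lemma~\ref{lem:label}). Exact compilation (Theorem~\ref{thm:compile}) and soundness (Theorem~\ref{thm:sound}) follow.
\item We observe that a classical Turing machine is almost literally a \pfoq program: states are procedures and the head position is the integer parameter (Lemma~\ref{lem:tm}). One more procedure runs a circuit from its description (Lemma~\ref{lem:exec}). Completeness (Theorem~\ref{thm:complete}) is then a sequence of four calls.
\end{itemize}
We use the whole language and the input padding of~\cite{HPS23}. We assume only textbook facts on circuits and classical machines, among them the circuit characterization of \fbqp, which~\cite{Yamakami20} also relies on. Three conventions have to be made explicit, on angles, on the end of the output, and on the size of the padding. Remarks~\ref{rem:angles}--\ref{rem:padding} explain why.

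\paragraph{Related work.}
The merging compiler has been refined in~\cite{HPS25} and implemented in~\cite{SGL26}. These works obtain sharp size bounds for particular fragments, whereas we only aim at a polynomial bound. Osipov~\cite{Osipov26} shows that one-qubit recursion suffices in Yamakami's algebra, again by compiling a machine simulation. He also expands terms of the algebra directly into circuits. That expansion uses the fact that all recursive branches of a term make the same call, which fails in \pfoq.

Several of our ingredients are known. Equation~\eqref{eq:interchange} is the usual product rule for quantum multiplexors~\cite{SBM06}. Idle steps are used to synchronize quantum branches in~\cite{BV97,YVC24}, and Zhang and Ying~\cite{ZY25} tabulate the waiting times of recursive programs by partial evaluation. Our budget replaces such a table by a formula, and is an explicit form of the polynomial bound on calls in~\cite{HPS23}. Recording a history and uncomputing are due to Bennett~\cite{Bennett73}. Generating a circuit and then running it is how completeness is obtained for the lambda-calculus of~\cite{DMZ10} and for the model with a classical controller in~\cite{Osipov26}. To our knowledge, the factorization of \pfoq programs into slices and the program of Section~\ref{sec:complete} are new.

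\section{First-order quantum programming language}

\paragraph{Syntax.}
We recall the language \foq of~\cite{HPS23}. Its integers, Booleans, lists of qubits, operators, and statements are as follows, where $c\in\N$ and $g:\Z\to[0,2\pi)$ is polynomial time approximable.
\begin{align*}
\ia &::= c \mid \xa \mid \ia+c \mid \ia-c \mid |\sa|
\qquad\quad \bb ::= \ia>\ia \mid \ia\geq\ia \mid \ia=\ia \mid \bb\wedge\bb \mid \bb\vee\bb \mid \neg\bb\\
\sa &::= \mathrm{nil} \mid \pp \mid \qq \mid \sa\ominus[\ia]
\qquad\qquad\ \U ::= \mathrm{NOT} \mid \mathrm{R}_Y^g \mid \mathrm{Ph}^g\\
\ST &::= \skp \mid \sa[\ia]\asg \U(\ia); \mid \ST\ \ST \mid \kw{if}\ \bb\ \kw{then}\ \ST\ \kw{else}\ \ST\\
&\quad\ \mid \kw{qcase}\ \sa[\ia]\ \kw{of}\ \{0\to\ST,\ 1\to\ST\} \mid \call\proc[\ia](\sa);
\end{align*}
A program $\PR$ consists of finitely many declarations $\decl\proc[\xa](\pp)\{\ST^\proc\}$ and a main statement. A body $\ST^\proc$ may use the variables $\xa$ and $\pp$, and the main statement only uses $\qq$. Unused integer arguments are omitted.

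The expression $|\sa|$ is the length of $\sa$, and $\sa[\ia]$ is its $\ia$-th element. The list $\sa\ominus[\ia]$ is $\sa$ without this element, and is empty if $\ia$ is out of range. We write $\sa\ominus[\ia_1,\dots,\ia_k]$ for the removal of several elements. On an integer $k$, the three operators denote
\[
\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
\begin{pmatrix}\cos g(k)&-\sin g(k)\\ \sin g(k)&\cos g(k)\end{pmatrix},\qquad
\begin{pmatrix}1&0\\0&e^{ig(k)}\end{pmatrix}.
\]

\begin{remark}\label{rem:angles}
Approximability of $g$ means that one algorithm computes $g(k)$ within $2^{-d}$ in time polynomial in $d$ and in the absolute value of $k$. Soundness needs uniformity in $k$: otherwise $\mathrm{R}_Y^g(|\qq|)$, with $g$ valued in $\{0,\pi/2\}$, would decide an arbitrary set of lengths. Our completeness proof only uses the constant angle $\pi/4$, so it holds under any stricter convention as well.
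\end{remark}

\paragraph{Semantics.}
Fix a number $n$ of qubits. An \emph{instance} $\alpha=(\ST,l)$ is a statement without integer variable, together with a list $l$ of distinct elements of $\{1,\dots,n\}$ that gives the value of its list variable. The \emph{unfolding} of $\PR$ is the tree of instances whose root is the main statement with the list $[1,\dots,n]$, and whose edges are given in Figure~\ref{fig:sem}. The figure also defines the operator $\sem{\alpha}$ of an instance with a finite subtree. Here $\Pi_j^c$ is the projector onto the states in which qubit $j$ has value $c$. We write $\sem{\PR}$ for the operator of the root.

\begin{figure}[t]
\[
\begin{array}{l|l|l}
\text{Statement of }\alpha=(\ST,l) & \text{Children} & \sem{\alpha}\\\hline
\text{skip, or call on the empty list} & \text{none} & I\\
\text{assignment of }\U(k)\text{ to qubit }j & \text{none} & \U(k)\text{ on qubit }j\\
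\text{sequence }\ST_0\ \ST_1 & \alpha_c=(\ST_c,l),\ c=0,1 & \sem{\alpha_1}\sem{\alpha_0}\\
\text{conditional selecting }\ST' & \alpha_0=(\ST',l) & \sem{\alpha_0}\\
\text{qcase on qubit }j,\text{ branches }\ST_0,\ST_1\ & \alpha_c=(\ST_c,l),\ c=0,1 & \Pi_j^0\sem{\alpha_0}+\Pi_j^1\sem{\alpha_1}\\
\text{call to }\proc[k](l'),\ l'\neq[\,] & \alpha_0=(\ST^\proc\{k/\xa\},l')\ & \sem{\alpha_0}
\end{array}
\]
\caption{Semantics. The values $j$, $k$, $l'$ are obtained by evaluating the expressions of $\ST$ on $l$.}
\label{fig:sem}
\end{figure}

A program is \emph{error-free} if, for every $n$, each assignment and each quantum case of the unfolding addresses an existing qubit that is not the control of a quantum case above it. This is the big-step semantics of~\cite{HPS23} in operator form: the unfolding is the shape of their derivation tree, which does not depend on the quantum state.

The gates $H$ and $T$ are expressible with the angle $\pi/4$, as $\mathrm{R}_Y$ followed by $\mathrm{NOT}$, and as $\mathrm{Ph}$. A $\mathrm{CNOT}$ is a quantum case, and a $\mathrm{SWAP}$ is three $\mathrm{CNOT}$s. We use these four gates as statements, and we omit ``$\kw{else}\ \skp$''.

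\begin{example}\label{ex:fold}
The first of the following procedures is taken from~\cite{HPS23}.
\begin{align*}
&\decl\inv(\pp)\{\kw{if}\ |\pp|>1\ \kw{then}\ \{\mathrm{SWAP}(\pp[1],\pp[|\pp|])\ \ \call\inv(\pp\ominus[|\pp|,1]);\}\}\\
&\decl\fold(\pp)\{\call\inv(\pp\ominus[1]);\ \call\fold(\pp\ominus[1]);\}\\
&\decl\unfold(\pp)\{\call\unfold(\pp\ominus[1]);\ \call\inv(\pp\ominus[1]);\}
\end{align*}
Procedure $\inv$ maps a word $z$ to its reversal $z^R$. By induction on $N$, $\fold$ maps $z_1\cdots z_N$ to $z_1z_Nz_2z_{N-1}\cdots$, and $\unfold$ is its inverse. Thus, for words $u,u'$ of the same length $L$ and any word $v$,
\begin{equation}\label{eq:fold}
\fold(u\,v\,u'^R)=u_1u'_1\cdots u_Lu'_L\ \fold(v).
\end{equation}
\end{example}

\section{Polynomial time soundness}

\paragraph{Polynomial-time {\sc foq}.}
The \emph{rank} $\rk(\proc)\geq1$ is the number of procedures reachable from $\proc$ in the call graph, including $\proc$. A call to $\proc'$ in $\ST^\proc$ is \emph{recursive} if $\proc$ is reachable from $\proc'$. A recursive call preserves the rank, and any other call lowers it.

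The \emph{width} $\mathrm{w}(\ST)$ of a substatement of a body is $1$ for a recursive call, and $0$ for a skip, an assignment, or any other call. It is the sum of the two widths for a sequence, and their maximum for a conditional or a quantum case.

\begin{definition}[\cite{HPS23}]
A program is in \pfoq if it is error-free, the list argument of each recursive call has the form $\pp\ominus[\ia_1,\dots,\ia_k]$ with $k>0$, and each body has width at most $1$.
\end{definition}

The procedures of Example~\ref{ex:fold} meet these conditions. For the rest of this section, fix a \pfoq program $\PR$ with $K$ symbols, run on $n\geq1$ qubits. (For $n=0$ there is nothing to simulate.) Implicit constants depend on $\PR$.

\begin{lemma}\label{lem:depth}
The unfolding has depth $O(n)$, and all integers computed in it have absolute value $O(n)$.
\end{lemma}
\begin{proof}
No call increases the rank or the length of the list, and every call from a body lowers one of them. So a path enters at most $K+n$ bodies, and it has at most $K$ nodes in each of them and in the main statement. An integer expression has absolute value at most $\max(|\xa|,n)+O(1)$, so the bound on integers grows by a constant at each call.\qed
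\end{proof}

\paragraph{Quantum circuits and FBQP.}
The class \fbqp consists of the functions $f:\{0,1\}^*\to\{0,1\}^*$ that a polynomial time quantum Turing machine computes with probability at least $\frac23$~\cite{BV97,Yamakami20}. We use it through its standard description by circuits. A family $(C_x)_{x\in\{0,1\}^*}$ of circuits over $\{H,T,\mathrm{CNOT}\}$ is \emph{uniform} if $x\mapsto C_x$ is computable in polynomial time. Let $\code{y}\triangleq0y_10y_2\cdots0y_k11$ be the self-delimiting code of a word $y=y_1\cdots y_k$. All measurements are in the computational basis.

\begin{theorem}[\cite{Yao93,BV97,NO02,NC}]\label{thm:yao}
A function $f$ is in \fbqp if and only if there is a uniform family $(C_x)$ such that, for every $x$, measuring $C_x\ket{0\cdots0}$ gives a word that starts with $\code{f(x)}$ with probability at least $\frac23$.
\end{theorem}

We also need two standard facts.
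\begin{description}
\item[(A)] A Boolean circuit for a function $h$ can be turned in polynomial time into a circuit of NOT, CNOT, and Toffoli gates that maps $\ket{z}\ket{y}\ket{0\cdots0}$ to $\ket{z}\ket{y\oplus h(z)}\ket{0\cdots0}$. These gates are exact products of $H$, $T$, and CNOT. In particular, this applies to polynomial time functions~\cite{Bennett73,NC}.
\item[(B)] Given $O(\log\frac1\varepsilon)$ bits of each entry of a two-qubit unitary, one can compute in time polynomial in $\frac1\varepsilon$ a circuit over $\{H,T,\mathrm{CNOT}\}$ that is within $\varepsilon$ of it in operator norm, up to a global phase~\cite{DN06}.
\end{description}

\paragraph{Slices.}
Figure~\ref{fig:slices} gives each instance $\alpha$ a \emph{budget} $\beta(\alpha)$ of clock ticks and, for each $t\geq1$, an operator $\sem{\alpha}_t$, its $t$-th \emph{slice}. The two parts of a sequence use consecutive ticks, while the two branches of a quantum case share the same ticks. The budget of a call is a closed formula, so budgets are computed without unfolding any call.

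\begin{figure}[t]
\[
\begin{array}{l|l|l}
\text{Statement of }\alpha & \beta(\alpha) & \sem{\alpha}_t\\\hline
\text{skip, or call on }[\,] & 0 & I\\
\text{assignment} & 1 & \sem{\alpha}\text{ if }t=1,\text{ else }I\\
\text{sequence} & \beta(\alpha_0)+\beta(\alpha_1) & \sem{\alpha_0}_t\text{ if }t\leq\beta(\alpha_0),\text{ else }\sem{\alpha_1}_{t-\beta(\alpha_0)}\\
\text{conditional} & \beta(\alpha_0) & \sem{\alpha_0}_t\\
\text{qcase on qubit }j & \max(\beta(\alpha_0),\beta(\alpha_1))\ & \Pi_j^0\sem{\alpha_0}_t+\Pi_j^1\sem{\alpha_1}_t\\
\text{call to }\proc[k](l'),\ l'\neq[\,]\ & (K|l'|)^{\rk(\proc)} & \sem{\alpha_0}_t
\end{array}
\]
\caption{Budgets and slices.}
\label{fig:slices}
\end{figure}

\begin{lemma}\label{lem:budget}
If $\alpha$ is a call with child $\alpha_0$, then $\beta(\alpha_0)\leq\beta(\alpha)$.
\end{lemma}
\begin{proof}
Let $r$ be the rank of the called procedure and $m\geq1$ the length of its list. In its body, a recursive call has budget at most $(K(m-1))^r$. An assignment or any other call has budget at most $(Km)^{r-1}$. By structural induction, a substatement $\ST$ containing $a$ assignments and calls has budget at most $a(Km)^{r-1}+\mathrm{w}(\ST)(K(m-1))^r$. The body has $a\leq K$ and width at most $1$, so
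\[
\beta(\alpha_0)\leq K(Km)^{r-1}+K(m-1)(Km)^{r-1}=(Km)^r=\beta(\alpha).\tag*{\qed}
\]
\end{proof}

\begin{lemma}\label{lem:factor}
For every instance $\alpha$ of the unfolding, $\sem{\alpha}_t=I$ for $t>\beta(\alpha)$, and $\sem{\alpha}=\sem{\alpha}_{\beta(\alpha)}\cdots\sem{\alpha}_2\sem{\alpha}_1$.
\end{lemma}
\begin{proof}
We use induction on the unfolding, which is finite by Lemma~\ref{lem:depth}. Leaves are immediate. A conditional or a call has the operator and the slices of its child, and at least the same budget by Lemma~\ref{lem:budget}. The slices of a sequence are the first $\beta(\alpha_0)$ slices of $\alpha_0$, followed by those of $\alpha_1$.

Let $\alpha$ be a quantum case on qubit $j$. No assignment below $\alpha$ acts on $j$, so all slices of $\alpha_0$ and $\alpha_1$ commute with $\Pi_j^0$ and $\Pi_j^1$. Operators with this property satisfy
\begin{equation}\label{eq:interchange}
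(\Pi_j^0A_0+\Pi_j^1A_1)(\Pi_j^0B_0+\Pi_j^1B_1)=\Pi_j^0A_0B_0+\Pi_j^1A_1B_1.
\end{equation}
By the induction hypothesis, the product of the first $\beta(\alpha)$ slices of $\alpha$ is therefore $\Pi_j^0\sem{\alpha_0}+\Pi_j^1\sem{\alpha_1}=\sem{\alpha}$, and the later slices are $\Pi_j^0+\Pi_j^1=I$.\qed
\end{proof}

Write $\sem{\PR}_t$ for the slices of the root. The root has budget at most $B\triangleq K(Kn)^K$, so $\sem{\PR}=\sem{\PR}_B\cdots\sem{\PR}_1$.

A \emph{label} is a triple $\gamma=(j,\U,k)$, where $j\leq n$, the operator $\U$ occurs in $\PR$, and $k$ obeys the bound of Lemma~\ref{lem:depth}. It denotes the gate $\U(k)$ on the \emph{target} qubit $j$. There are $O(n^2)$ labels.

\begin{lemma}\label{lem:label}
Given $t\leq B$ and $z\in\{0,1\}^n$, one can compute in time polynomial in $n$ a value $\lambda_t(z)$, either $I$ or a label, such that $\sem{\PR}_t\ket{z}=\lambda_t(z)\ket{z}$. If $\lambda_t(z)$ has target $j$, then flipping $z_j$ does not change $\lambda_t(z)$.
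\end{lemma}
\begin{proof}
Walk down from the root following the last column of Figure~\ref{fig:slices}. At a quantum case on a qubit $i$, read $z_i$ and go to the child $\alpha_{z_i}$. This is correct because $\Pi_i^c\sem{\alpha_c}_t\ket{z}=\sem{\alpha_c}_t\Pi_i^c\ket{z}$, which is $\sem{\alpha_c}_t\ket{z}$ for $c=z_i$ and $0$ otherwise. The leaf that is reached gives $I$ or a label. The walk has $O(n)$ steps, and each step only evaluates expressions and budgets.

The walk reads only the controls of quantum cases above this leaf. As $\PR$ is error-free, the target is not one of them.\qed
\end{proof}

\paragraph{Compilation to circuits.}
Lemma~\ref{lem:label} allows us to compute the label, apply the gate, and erase the label.

\begin{theorem}\label{thm:compile}
For every \pfoq program $\PR$, one can build in time polynomial in $n$ a circuit that maps $\ket{\psi}\ket{0\cdots0}$ to $(\sem{\PR}\ket{\psi})\ket{0\cdots0}$ for every $n$-qubit state $\ket{\psi}$. Its gates are NOT, CNOT, Toffoli, and singly controlled gates $\U(k)$, where $\U$ occurs in $\PR$ and $|k|=O(n)$.
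\end{theorem}
\begin{proof}
Take one ancilla, called a flag, for each label. By (A), there is a circuit $E_t$ that, on data $\ket{z}$, flips the flag of $\lambda_t(z)$, or no flag if $\lambda_t(z)=I$. Let $V$ apply every label to the data, in any order, each controlled by its own flag.

Run $E_tVE_t$ on $\ket{z}\ket{0\cdots0}$. If $\lambda_t(z)=I$, nothing happens. Otherwise $E_t$ raises the flag of $\gamma=\lambda_t(z)$, and $V$ turns the data into $\gamma\ket{z}$. This state is a combination of $\ket{z}$ and of $\ket{z}$ with the target flipped. Both have label $\gamma$, so the second $E_t$ lowers the flag. By linearity, $E_tVE_t$ implements $\sem{\PR}_t$ and restores the ancillas. Compose these circuits for $t=1,\dots,B$.\qed
\end{proof}

\paragraph{Soundness.}
We allow any polynomial time encoding of the input and decoding of the output. The soundness theorem of~\cite{HPS23}, whose hypothesis is $|\langle f(x)|\sem{\PR}\ket{x}|^2\geq p$, is the case $e(x)=x$ and $d(x,z)=z$.

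\begin{theorem}\label{thm:sound}
Let $\PR$ be a \pfoq program, $p\in(\frac12,1]$, and let $e$ and $d$ be polynomial time functions. Suppose that, for every $x$, measuring $\sem{\PR}\ket{e(x)}$ gives a word $z$ with $d(x,z)=f(x)$ with probability at least $p$. Then $f\in\fbqp$.
\end{theorem}
\begin{proof}
Prepare $\ket{e(x)}$ with NOT gates and apply the circuit of Theorem~\ref{thm:compile}. Fix a rational $\varepsilon$ with $0<\varepsilon\leq(p-\frac12)/4$. If the circuit has $G$ gates, use (B) and Remark~\ref{rem:angles} to approximate each controlled $\U(k)$ within $\varepsilon/G$. The final state moves by at most $\varepsilon$, up to a phase, so the success probability is at least $p-2\varepsilon>\frac12$.

The majority of the decoded outputs of a constant number of independent copies is then $f(x)$ with probability at least $\frac23$. Compute the code of this majority by (A), padded with zeros, and swap it to the first wires. Theorem~\ref{thm:yao} applies.\qed
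\end{proof}

\begin{remark}\label{rem:output}
The decoder has to know where the output ends. If it were enough for $f(x)$ to be a prefix of the measured word, the identity program would compute uncountably many functions. This is why we use the code $\code{f(x)}$, as in~\cite{Yamakami20,Osipov26}. We prove completeness both with and without this code.
\end{remark}

\section{FBQP completeness}\label{sec:complete}

Programs do not allocate qubits, so their workspace comes with the input. For $Q\in\N[X]$, the padding of~\cite{HPS23,Yamakami20} is
\[
\phi_Q(x)\triangleq0^n\,1\,0^{q}\,1\,0^{11q+6}\,1\,x,\qquad\text{where }n=|x|\text{ and }q=Q(n).
\]

\paragraph{Running a classical machine.}
Let $M$ be a deterministic Turing machine with alphabet $\{0,1\}$ and a one-way infinite tape, whose blank symbol is $0$. It starts on cell $1$ in state $\sigma_0$. We declare one procedure for each state $\sigma$. For a halting state, the body is $\kw{skip}$. Otherwise, suppose that on reading $c$ the machine writes $a_c$, moves by $\mu_c\in\{-1,+1\}$, and enters state $\sigma'_c$. Let $\mathrm{W}_0\triangleq\skp$ and $\mathrm{W}_1\triangleq\pp[\xa]\asg\mathrm{NOT};$ and declare
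\begin{align*}
&\decl\sigma[\xa](\pp)\{\kw{if}\ \xa>0\wedge|\pp|>\xa\ \kw{then}\ \{\\
&\qquad\mathrm{SWAP}(\pp[\xa],\pp[|\pp|])\\
&\qquad\kw{qcase}\ \pp[|\pp|]\ \kw{of}\ \{c\to\mathrm{W}_{a_c}\ \call\sigma'_c[\xa+\mu_c](\pp\ominus[|\pp|]);\}_{c=0,1}\ \}\}
\end{align*}

\begin{lemma}\label{lem:tm}
Suppose that $M$, started on a word $u$, halts within $\tau$ steps, stays in the first $|u|$ cells, and leaves $u'$ in them. Then, for every word $v$, the statement $\call\sigma_0[1](\qq);$ maps $\ket{u\,v\,0^\tau}$ to $\ket{u'\,v\,v'}$ for some word $v'$.
\end{lemma}
\begin{proof}
Before each step of $M$, the register is in a basis state, its first $|u|$ qubits hold the tape, the current procedure is the state of $M$, and $\xa$ is the head position. The list ends with one of the $\tau$ final zeros, since each step removes only one. So the guard holds. The swap moves the scanned bit $c$ to the last qubit and clears the cell. Branch $c$ then writes $a_c$, drops the last qubit, and passes on the new state and position.\qed
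\end{proof}

\paragraph{Running a circuit.}
We describe circuits by instructions of three bits, which move a pointer $\xa$ or apply a gate at the pointer. An instruction $a$ has a statement $\mathrm{G}_a$ and a move $\nu_a$:
\[
\begin{array}{c|c|c|c|c|c}
a & 001 & 010 & 011 & 100 & 101\\\hline
\mathrm{G}_a & \ \skp\ & \ \skp\ & \ \pp[\xa]\asg H;\ & \ \pp[\xa]\asg T;\ & \ \mathrm{CNOT}(\pp[\xa],\pp[\xa+1])\\
\nu_a & +1 & -1 & 0 & 0 & 0
\end{array}
\]
A \emph{script} for a circuit $C$ on $m$ wires is a sequence of instructions, followed by $000$, that performs $C$ when the pointer starts at $1$, and that keeps the pointer and the gates within $\{1,\dots,m\}$. A script can be computed from $C$ in polynomial time. Indeed, conjugating a CNOT by $H\otimes H$ reverses it, three CNOTs swap two neighbors, and such swaps bring any two wires together and back.

The next procedure reads a script from the right end of its list. Its quantum case on three qubits abbreviates three nested ones.
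\begin{align*}
&\decl\exec[\xa](\pp)\{\kw{if}\ \xa>0\wedge|\pp|>\xa+3\ \kw{then}\\
&\qquad\kw{qcase}\ \pp[|\pp|],\ \pp[|\pp|-1],\ \pp[|\pp|-2]\ \kw{of}\ \{\\
&\qquad\qquad\text{instruction }a\to\mathrm{G}_a\ \call\exec[\xa+\nu_a](\pp\ominus[|\pp|,|\pp|-1,|\pp|-2]);\\
&\qquad\qquad\text{any other word}\to\skp\ \}\}
\end{align*}

\begin{lemma}\label{lem:exec}
If $w$ is a script for a circuit $C$ on $m$ wires and $v$ is a non-empty word, then $\call\exec[1](\qq);$ maps $\ket{0^m\,v\,w^R}$ to $(C\ket{0^m})\otimes\ket{v\,w^R}$.
\end{lemma}
\begin{proof}
Until $000$ has been read, the list has at least $m+4$ elements and $1\leq\xa\leq m$, so the guard holds. The gates act only on the first $m$ qubits. The script therefore stays in a basis state, and each call performs its next instruction.\qed
\end{proof}

\paragraph{Completeness.}
It remains to connect the two procedures. Folding the register brings the input to the left end, in self-delimiting form. Unfolding it sends the script to the right end.

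\begin{theorem}\label{thm:complete}
For every $f\in\fbqp$, there are a \pfoq program $\PR$ and $Q_0\in\N[X]$ with the following property. For every polynomial $Q$ with $Q\geq Q_0$ on $\N$, and every $x$, measuring $\sem{\PR}\ket{\phi_Q(x)}$ gives a word that starts with $\code{f(x)}$ with probability at least $\frac23$. The same statement holds with $f(x)$ in place of $\code{f(x)}$.
\end{theorem}
\begin{proof}
Let $(C_x)$ be given by Theorem~\ref{thm:yao}. For the second statement, extend $C_x$ by (A) so that it decodes its output and swaps the result to the first wires. Let $m$ be the number of wires of $C_x$, and let $w=w_1\cdots w_k$ be a script for $C_x$, computed from $x$ in polynomial time.

There is a polynomial time machine $M$ of the above kind that turns $\code{x^R}$ into $0w_10w_2\cdots0w_k$ followed by zeros. To obtain it, take an ordinary one-tape machine for $x^R\mapsto w$ that uses the symbols $0$, $1$, a blank, and a left-end marker, and that erases its scratch work~\cite[Ch.~1]{AB09}. Store each symbol in two cells, with $00$ for the blank. The input and the output already take two cells per bit, so one initial and one final sweep convert the formats.

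Choose $Q_0$ so that $Q_0(|x|)$ bounds $m$, $k$, and the running time of $M$. The program $\PR$ consists of the procedures of Example~\ref{ex:fold}, the states of $M$, and $\exec$, with main statement
\[
\call\fold(\qq);\quad\call\sigma_0[1](\qq);\quad\call\unfold(\qq);\quad\call\exec[1](\qq);
\]
This program is in \pfoq. Each recursive call drops a qubit, and each branch of a body has at most one recursive call. On every input, the guards ensure that all addressed qubits exist and that targets differ from controls. A call inside a quantum case removes the controls from its list, so they are not addressed later.

Let $n=|x|$, $q=Q(n)$, and $L=n+q+1$. The four calls act as follows, for some words $v$ and $v'$ of length $10q+7$:
\begin{align*}
\ket{\phi_Q(x)}\ =\ &\ket{\,0^n10^q\quad10^{10q+6}\quad0^q1x\,}\\
\xrightarrow{\ \fold\ }\ &\ket{\,\code{x^R}\,0^{2q}\quad10^{10q+6}\,}\\
\xrightarrow{\ \sigma_0\ }\ &\ket{\,0w_1\cdots0w_k\,0^{2(L-k)}\quad v\,}\\
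\xrightarrow{\ \unfold\ }\ &\ket{\,0^L\quad v'\quad0^{L-k}w^R\,}\\
\xrightarrow{\ \exec\ }\ &(C_x\ket{0^m})\otimes\ket{\,0^{L-m}\,v'\,0^{L-k}w^R\,}.
\end{align*}
The first and third steps are~\eqref{eq:fold}, as interleaving $0^n10^q$ with $x^R10^q$ gives $\code{x^R}0^{2q}$. The second is Lemma~\ref{lem:tm} with $\tau=q$, since $M$ visits at most $q+1\leq2L$ cells. The last is Lemma~\ref{lem:exec}. Hence the first $m$ qubits end exactly in the output state of $C_x$.\qed
\end{proof}

\begin{remark}\label{rem:padding}
In~\cite{HPS23}, $Q$ is called a polynomial bound of $f$, and the padding is meant to cover the workspace as well as the output. The completeness statement there is derived from Yamakami's theorem, which provides one suitable polynomial~\cite{Yamakami20} (see also~\cite{Osipov26}). It is not established for an arbitrary bound on the output length: with $Q=1$, it would decide every language of \bqp on $2n+21$ qubits, which is not known to be possible. In Theorem~\ref{thm:complete}, every sufficiently large $Q$ is suitable, with the same program, and $Q$ bounds the output length because $|f(x)|\leq m$.
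\end{remark}

Theorem~\ref{thm:complete}, together with Theorem~\ref{thm:sound} for $e=\phi_Q$, gives the characterization.

\begin{corollary}
A function $f$ is in \fbqp if and only if there are a \pfoq program $\PR$ and $Q\in\N[X]$ such that, for every $x$, measuring $\sem{\PR}\ket{\phi_Q(x)}$ gives a word that starts with $\code{f(x)}$ with probability at least $\frac23$.
\end{corollary}

\end{document}
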